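\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\Cy}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\mathfrak d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\title{Exact convex recovery of Gaussian mixtures with unknown covariances,\\ with application to sketching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
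Lifting a mixture model to the space of measures turns its estimation into a convex program, the Beurling-LASSO (BLASSO). For Gaussian mixtures with unknown covariances the lifted model is not identifiable, and guarantees have been limited to diagonal covariances and well-separated components. We prove that every finite Gaussian mixture, in any dimension and with arbitrary covariance matrices, is the unique minimiser of $\int e^{\tau|a|^2}\dd|\mu|(a,\Sigma)$ among all its representations, once $\tau$ exceeds an explicit dimension-free threshold. The proof uses complex frequencies at which covariances act as pure phases. The associated BLASSO locates weights, means and covariances at the parametric rate without knowing the number $s$ of components. It does so from a sketch of size $sd^2$, up to a logarithm. We also prove that no single weight is exact for all mixtures, that the noise tolerance of any exact weight decays exponentially as the separation shrinks, and that for signed targets our weight has optimal resolution up to a constant factor.
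\end{abstract}

\section{Introduction}

Continuous sparse regularisation estimates a mixture by searching over all mixing measures and penalising their total variation \citep{DG12,CFG14,Supermix}. The program is convex and does not take the number of components as an input. When the components are translates of a known template, its theory is well developed. The kernel switch of \citet{DGJ25} covers a wide class of templates, and any separation between components can be reached by lowering a bandwidth.

In most applications each Gaussian component has its own unknown covariance, and a new obstacle appears. A Gaussian is itself a mixture of narrower Gaussians. Although finite mixtures are identifiable \citep{YS68}, the same law has infinitely many mixing measures, and the nonnegative ones all have total variation one. The penalty must therefore select the finite representation among exact competitors. \citet{DGJ25} single out this model as an open direction. \citet{GDM25} solve the case of diagonal covariances, for components that are separated by more than a threshold fixed by the model.

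This leaves a basic question: can a convex program on measures recover \emph{every} Gaussian mixture? We show that it can, and we quantify the cost.

\subsection{Main contributions}

\paragraph{Exact recovery.} We penalise a component with mean $a$ by $e^{\tau|a|^2}$, whatever its covariance. Theorem~\ref{thm:exact} shows that every finite mixture is the unique cheapest representation of its law for all large $\tau$. The threshold depends only on the number of components and their separation. Covariances may be full or singular, means may coincide, and no bound on the parameters or weights is needed.

\paragraph{Parametric rates and sketching.} The corresponding BLASSO converges at rate $n^{-1/2}$ (Theorem~\ref{thm:stable} and Proposition~\ref{prop:stat}). If $\tau$ grows slowly with $n$, one tuning-free sequence of convex programs recovers every finite mixture in a bounded parameter set at rate $n^{-1/2+o(1)}$. The data may first be compressed into a sketch whose size is the number of parameters, up to a logarithm.

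\paragraph{Kernel switch.} The weight alone is responsible for recovery. Combined with the usual smoothed data-fitting terms, at any bandwidth, it yields the same bounds up to a finite constant (Theorem~\ref{thm:switch}).

\paragraph{The cost of convexity.} A weight that resolves two signed components at distance $\Delta$ must vary by a factor $e^{c/\Delta^2}$, which ours matches (Theorem~\ref{thm:signed}). For mixtures, no weight is exact at all separations. A weight that is exact at separation $\Delta$ can guarantee recovery for all near-minimisers only below the noise level $e^{-c/\Delta}$ (Theorem~\ref{thm:positive}).

\subsection{Related works}

The closest result is that of \citet{GDM25}; see \citet{GDDM26} for an algorithm. They already reweight the BLASSO, by a function of the variances. Their separation threshold depends on $d$, $s$, the variance bounds and the smoothing. Theorem~\ref{thm:positive} shows that some threshold is unavoidable for any fixed weight. Theorem~\ref{thm:exact} makes it arbitrarily small and allows full covariances. Sketching of Gaussian mixtures was introduced by \citet{KBGP18}. The guarantees of \citet{GBKT21}, \citet{PKP23} and \citet{DGJ25} assume a known common covariance.

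Non-convex methods learn a fixed number of arbitrary Gaussians with a sample size polynomial in the inverse separation \citep{MV10,BS10,HP15}. Our lower bounds show that the BLASSO behaves differently. The heat equation, which underlies these bounds, is also known to slow down maximum likelihood \citep{HN16,ZZ26}.

Several ingredients come from earlier work. Frequencies proportional to $1+i$ were used by \citet{JPW10} to estimate a null distribution in one-dimensional multiple testing. Building certificates by Hermite interpolation with a peaked kernel is due to \citet{CFG14} and \citet{PKP23}. Our treatment of near-minimisers follows \citet{DGJ25}, and the conditioning argument for Gaussian sketches follows \citet{CR13}. The form of the weight was suggested by the convex exponential weights of Carleman estimates \citep{LL12}.

\subsection*{Outline}

Section~\ref{sec:sota} recalls the weighted BLASSO. Section~\ref{sec:mix} defines our estimator and gives its statistical guarantees. Section~\ref{sec:main} states the general theorems and the lower bounds. All proofs are in the appendix. The letters $C,c$ denote positive universal constants that may change from line to line.

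\section{State-of-the-art on the BLASSO for Gaussian mixtures}\label{sec:sota}

\subsection{Model and inverse problem}

A component is a point $x=(a,\Sigma)$ of $\mathbb X:=\R^d\times\mathbb S_+^d$, where $\mathbb S^d_+$ is the cone of positive semidefinite matrices. We use the norm $|x|^2=|a|^2+\|\Sigma\|_F^2$. A finite signed measure $\mu$ on $\mathbb X$ defines
\[
P_\mu:=\int\mathcal N(a,\Sigma)\dd\mu(a,\Sigma).
\]
The target is $\mu^0=\sum_{j=1}^sw_j\delta_{x_j}$, with distinct atoms $x_j=(a_j,\Sigma_j)$ and nonzero real weights. Probability weights give a mixture. Signed weights describe deconvolution with an unknown Gaussian blur for each spike. In noisy problems we work on
\[
\X:=\{(a,\Sigma):|a|\le1,\ 0\preceq\Sigma\preceq I\},
\]
to which any bounded parameter set reduces after dividing the data by a constant.

\begin{definition}[Weighted BLASSO]
A measurement operator is a linear map $F$ from measures on $\X$ to a Hilbert space $\mathcal F$ such that $F\mu$ depends only on $P_\mu$. Given $y\in\mathcal F$, a weight $g$ and $\kappa>0$, set
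\begin{equation}\label{eq:J}
J(\mu):=\tfrac12\|y-F\mu\|_{\mathcal F}^2+\kappa\int g\dd|\mu|.
\end{equation}
The noise level is $\gamma:=\|y-F\mu^0\|_{\mathcal F}$. A near-minimiser is any $\mu$ with $J(\mu)\le J(\mu^0)$.
\end{definition}

For $g>0$, this is the ordinary BLASSO in the variable $g\mu$, with features $F\delta_x/g(x)$. Its noiseless version is
\begin{equation}\label{eq:P}
\min\Big\{\int g\dd|\mu|\ :\ P_\mu=P_{\mu^0}\Big\}.
\end{equation}

\subsection{Dual certificates and the heat equation}

Recovery is proved by exhibiting a function $\eta(x)=\Real\ip{F\delta_x}{q}/g(x)$ with $\eta(x_j)=\sign w_j$ and $|\eta|<1$ elsewhere. Take $d=1$ and write $x=(a,v)$. Every generalised moment $u(x)=\int h\dd\mathcal N(a,v)$ solves the heat equation $\partial_vu=\frac12\partial_a^2u$. For $g=1$, the maximum principle then forbids the interior peaks that $\eta$ must have. Changing the smoothing bandwidth does not help. The weight and the pivot kernel have to be designed together.

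\section{Sketching Gaussian mixtures via continuous sparse regression}\label{sec:mix}

\subsection{Complex frequencies and the pivot kernel}

Since $(1+i)^2=2i$, a Gaussian vector $Z\sim\mathcal N(a,\Sigma)$ satisfies
\begin{equation}\label{eq:phi}
\phi_x(t):=\E\,e^{(1+i)t\cdot Z}=\exp\big((1+i)\,t\cdot a+i\,t^\top\Sigma t\big),\qquad t\in\R^d.
\end{equation}
The covariance only enters the phase. Let $\Lambda_\tau:=\mathcal N(0,\tau I)$. Our weight is the norm of this feature:
\[
g_\tau(x):=\|\phi_x\|_{L^2(\Lambda_\tau)}=e^{\tau|a|^2}.
\]
By \eqref{eq:K} below, the normalised kernel $K_\tau(x,x')=\ip{\phi_x}{\phi_{x'}}/(g_\tau(x)g_\tau(x'))$ obeys
\[
|K_\tau(x,x')|\le e^{-\tau|a-a'|^2/2}\big(1+4\tau^2\|\Sigma-\Sigma'\|_F^2\big)^{-1/4}.
\]
Increasing $\tau$ therefore localises it in means and covariances at once.

\begin{assumption}[Resolution]\label{hyp}
For a sufficiently large universal constant $C_0$ and all $j\ne l$,
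\[
\tau|a_j-a_l|^2\ge C_0\log(es)\qquad\text{or}\qquad\tau\|\Sigma_j-\Sigma_l\|_F\ge C_0s^2.
\]
\end{assumption}

Every target satisfies this assumption for all large $\tau$. Errors are measured through
\[
\dist_j(x)^2:=\tau|a-a_j|^2+\tau^2\|\Sigma-\Sigma_j\|_F^2,\qquad\dist(x):=\min\{1,\dist_1(x),\dots,\dist_s(x)\}.
\]
The near regions $N_j:=\{x\in\X:\dist_j(x)<1\}$ are disjoint under Assumption~\ref{hyp}.

\subsection{The estimator and its sketched version}

Large frequencies are noisy, so we discard them. Let $\tau\ge1$ and $T:=C_1\sqrt{\tau(\tau+d)}$. The universal constants $C_1$ and $c_0$ are fixed in the proofs.

\begin{definition}[Admissible frequencies]
A nonnegative measure $\Lambda'$ of mass at most one on $\{|t|\le T\}$ is admissible if
\[
\Big|\int f\bar h\dd(\Lambda'-\Lambda_\tau)\Big|\le c_0e^{-\tau-d}\,\|f\|_{L^2(\Lambda_\tau)}\|h\|_{L^2(\Lambda_\tau)}
\]
whenever $f=P\phi_x$ and $h=P'\phi_{x'}$, with $x,x'\in\X$ and $P,P'$ complex polynomials of degree at most $6$.
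\end{definition}

\begin{lemma}\label{lem:adm}
The restriction of $\Lambda_\tau$ to $\{|t|\le T\}$ is admissible, and so is every sufficiently fine discretisation of it.
\end{lemma}

Given a sample $Z_1,\dots,Z_n$, we use \eqref{eq:J} with $g=g_\tau$ in two settings.
\begin{itemize}
\item \emph{Full program.} Take $\Lambda'$ admissible, $\mathcal F=L^2(\Lambda')$, $F\mu=\int\phi_x\dd\mu(x)$ and $y(t)=\frac1n\sum_ke^{(1+i)t\cdot Z_k}$.
\item \emph{Sketched program.} Take $\Lambda'$ admissible and finitely supported. Let $A:L^2(\Lambda')\to\mathbb C^m$ have i.i.d.\ centred complex Gaussian entries of variance $1/m$ in an orthonormal basis, independent of the sample. Replace $F$ and $y$ by $AF$ and $Ay$.
\end{itemize}
The sketch $Ay$ is the empirical average of $m$ fixed functions of the data.

\subsection{Statistical error bounds}

\begin{proposition}[Guarantees for mixtures]\label{prop:stat}
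Let $\mu^0$ be a probability measure on $\X$ satisfying Assumption~\ref{hyp} with $\tau\ge1$. Let $Z_1,\dots,Z_n$ be i.i.d.\ from $P_{\mu^0}$, $\kappa=n^{-1/2}$ and $\alpha\in(0,1/2)$. For the sketched program, suppose that
\begin{equation}\label{eq:m}
m\ge Cs\big(d^2\log(\tau+d)+\log(1/\alpha)\big).
\end{equation}
With probability at least $1-2\alpha$, every near-minimiser $\mu$ of either program satisfies, for all $j$,
\[
\int\dist^2\dd|\mu|+|\mu(N_j)-w_j|+\Big|\int_{N_j}(x-x_j)\dd\mu\Big|\le\frac{e^{C\tau(\tau+d)}}{\alpha\sqrt n}.
\]
\end{proposition}

The first term controls the mass away from the atoms. The other two show that the mass and the barycentre of each near region estimate $w_j$ and $(a_j,\Sigma_j)$ at the parametric rate.

\begin{remark}[No tuning]
Take $\tau=\max\{1,(\log n)^{1/4}\}$. The full program then involves no unknown quantity. For every fixed finite mixture in $\X$, Assumption~\ref{hyp} holds for large $n$ and the bound is $n^{-1/2+o(1)}$.
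\end{remark}

\begin{remark}[Size of the constant and of the sketch]
If the means are $\Delta$-separated, one may take $\tau\asymp\log(es)/\Delta^2$. The constant is exponential in a power of $1/\Delta$, as is the constant of \citet{DGJ25} for a \emph{known} covariance. The model has $s\binom{d+2}2-1$ parameters, so \eqref{eq:m} is within a logarithmic factor of the parameter count.
\end{remark}

\section{Exact recovery, kernel switch and optimality}\label{sec:main}

\subsection{Main theorem}

\begin{theorem}[Exact recovery of all Gaussian mixtures]\label{thm:exact}
Let $d\ge1$ and $\tau>0$, and let $\mu^0$ be a target on $\mathbb X$ satisfying Assumption~\ref{hyp}. Then $\mu^0$ is the unique minimiser of
\[
\int e^{\tau|a|^2}\dd|\mu|(a,\Sigma)
\]
among all finite signed measures $\mu$ on $\R^d\times\mathbb S^d_+$ with $P_\mu=P_{\mu^0}$.
\end{theorem}

\subsection{Error bounds for the full and sketched programs}

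Let $f$ be a bounded Borel function on $\X$ that is $C^2$ on each near region. We write $\|f\|_*$ for the sum of its supremum on $\X$ and the suprema of its first two derivatives on $\bigcup_jN_j$.

\begin{theorem}[Stability]\label{thm:stable}
Let $\tau\ge1$ and let $\mu^0$ be a target on $\X$ satisfying Assumption~\ref{hyp}. For any $y\in\mathcal F$ and $\kappa>0$, put $\mathcal E:=\gamma^2/\kappa+\kappa s$. Every near-minimiser $\mu$ of the full program satisfies, for all such $f$,
\begin{equation}\label{eq:bounds}
\int\dist^2\dd|\mu|\le C\mathcal E,\qquad
\Big|\int f\dd(\mu-\mu^0)\Big|\le C\sqrt s\,(\tau+d)^2\|f\|_*\,\mathcal E.
\end{equation}
Under \eqref{eq:m}, with probability at least $1-\alpha$ over $A$, the same holds for the sketched program and all observations in $\mathbb C^m$.
\end{theorem}

The choice $\kappa=\gamma/\sqrt s$ gives $\mathcal E=2\gamma\sqrt s$, the scaling known for translation-invariant models.

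\begin{theorem}[Kernel switch]\label{thm:switch}
Let $\Lambda_{\rm mod}$ be a probability density on $\R^d$ with a finite eighth moment. Let $F\mu\in L^2(\Lambda_{\rm mod})$ be the characteristic function of $P_\mu$. Under the hypotheses of Theorem~\ref{thm:stable}, near-minimisers of \eqref{eq:J} with weight $g_\tau$ satisfy \eqref{eq:bounds}, with $C$ replaced by a finite constant depending on $\mu^0$, $\tau$ and $\Lambda_{\rm mod}$.
\end{theorem}

This covers the band-limited smoothing of \citet{DGJ25} and the Gaussian smoothing of \citet{GDM25}. The empirical characteristic function has $\E\gamma^2\le1/n$, so the rate is again parametric.

\subsection{Lower bounds for arbitrary weights}

Here $d=1$, $\X=[-1,1]\times[0,1]$, and all measures live on $\X$. The bounds extend to any $d$ by restricting to components $(ae_1,ve_1e_1^\top)$.

\begin{theorem}[Optimal resolution]\label{thm:signed}
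Let $g>0$ be continuous on $\X$. There are $x,x'\in\X$ with
\[
|a-a'|\ge c\,\big(1+\log(\max g/\min g)\big)^{-1/2}
\]
such that $\mu^0=\delta_x-\delta_{x'}$ does not solve \eqref{eq:P}.
\end{theorem}

For $g_\tau$ the logarithm equals $\tau$, and Theorem~\ref{thm:exact} recovers every pair with $|a-a'|\ge C\tau^{-1/2}$. Among weights with the same range, $g_\tau$ is thus optimal for two signed components, up to a constant factor. Positivity of the target does not remove the exponential cost.

\begin{theorem}[Cost of convexity for mixtures]\label{thm:positive}
Let $g\ge0$ be continuous on $\X$ and $0<\Delta<1$. Suppose that every probability measure with at most three atoms, whose means are at least $\Delta$ apart, minimises $\int g\dd\mu$ among the probability measures with the same mixture law. Then there are $x\in\X$ and a probability measure $\omega$, supported at distance at least $1/64$ from $x$, such that
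\begin{equation}\label{eq:flat}
P_\omega=P_{\delta_x},\qquad\int g\dd\omega\le g(x)+Ce^{-c/\Delta}\max g.
\end{equation}
Consequently:
\begin{enumerate}
\item[(i)] No continuous weight makes every mixture of at most three Gaussians the unique minimiser.
\item[(ii)] Let $g$ be as above, let $F$ be any measurement operator with $\sup_x\|F\delta_x\|\le1$, and let $\kappa>0$. There are a target $\delta_x$, an observation with $\gamma\le Ce^{-c/\Delta}$, and a nonnegative near-minimiser with no mass at distance less than $1/64$ from $x$.
\end{enumerate}
\end{theorem}

\section{Conclusion and perspectives}

A one-parameter family of weights makes the BLASSO exact for all finite Gaussian mixtures, with parametric rates and nearly minimal sketches. The parameter cannot be fixed once and for all, and the exponential cost of resolving close components is intrinsic to weighted total variation.

Three questions remain. For mixtures, the logarithm of our statistical constant grows like $\Delta^{-4}$, while Theorem~\ref{thm:positive} only forces $\Delta^{-1}$. Our sketch uses random combinations of frequencies and is valid for a fixed target, so a uniform guarantee with sampled frequencies would be of interest. Finally, we make no claim about the time needed to solve the program in high dimension.

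\appendix

\section{Proofs of the main results}

\subsection{Reduction and kernel estimates}

Throughout this appendix we substitute $(\sqrt\tau a,\tau\Sigma,t/\sqrt\tau)$ for $(a,\Sigma,t)$, which preserves $\phi_x(t)$. The frequency law becomes $\Lambda=\mathcal N(0,I)$, the weight becomes $g=e^{|a|^2}$, and $\dist_j(x)=|x-x_j|$. The set $\X$ becomes $\{|a|^2\le\tau,\ 0\preceq\Sigma\preceq\tau I\}$. For $\tau\ge1$, the norm $\|f\|_*$ does not increase.

Norms and inner products of functions of $t$ are taken in $L^2(\Lambda)$, or in $L^2(\Lambda')$ when they carry a prime. Put
\[
\psi_x:=\phi_x/g(x),\qquad E_x^k:=\{P\psi_x:\ P\text{ a complex polynomial of degree}\le k\}.
\]
Then $|\psi_x|^2\dd\Lambda=\dd\mathcal N(2a,I)$. For two points $x,x'$ we write
\[
b=a-a',\quad H=\Sigma-\Sigma',\quad p=b+2H(a+a'),\quad r^2=|b|^2+|p|^2+\|H\|_F^2.
\]

We use three dimension-free facts on the standard Gaussian measure \citep{Ja97}. Let $P$ have degree at most $k$, and let $\Pi_l$ be the projection on the Hermite polynomials of degree $l$.
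\begin{itemize}
\item[(G1)] $\|P\|_4\le3^{k/2}\|P\|_2$.
\item[(G2)] $\|\partial_eP\|_2\le\sqrt k\|P\|_2$ for unit vectors $e$. By Taylor's formula, $\|P(\cdot+b)\|_2\le C_k(1+|b|)^k\|P\|_2$.
\item[(G3)] If $\xi,\xi'$ are standard and jointly Gaussian with $\E\xi'\xi^\top=I/2$, then $\E f(\xi)\overline{f(\xi')}=\sum_l2^{-l}\|\Pi_lf\|_2^2$.
\end{itemize}

\begin{lemma}[Curvature and coherence]\label{lem:kernel}
For all $x,x'\in\mathbb X$, $f\in E_x^4$ and $h\in E^2_{x'}$,
\begin{align}
|\ip{\psi_x}{\psi_{x'}}|&\le1-\tfrac1{11}\min(1,r^2),\label{eq:curv}\\
|\ip fh|&\le Ce^{-|b|^2/4}(1+\|H\|_F^2)^{-1/4}\|f\|\|h\|.\label{eq:coh}
\end{align}
\end{lemma}

\begin{proof}
Completing the square gives
\[
\psi_x\overline{\psi_{x'}}\dd\Lambda=e^{-|b|^2/2}e^{i(t\cdot b+t^\top Ht)}\dd\mathcal N(a+a',I).
\]
With $t=a+a'+\xi$, the phase equals a constant plus $\Phi(\xi)=p\cdot\xi+\xi^\top H\xi$. Integrating in an eigenbasis of $H$,
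\begin{equation}\label{eq:K}
|\ip{\psi_x}{\psi_{x'}}|^2=\exp\big(-|b|^2-p^\top(I+4H^2)^{-1}p\big)\det(I+4H^2)^{-1/2}.
\end{equation}
Since $\det(I+4H^2)\ge1+4\|H\|_F^2$, minus the logarithm of \eqref{eq:K} is at least
\[
|b|^2+\frac{|p|^2}{1+4\|H\|_F^2}+\tfrac12\log(1+4\|H\|_F^2)\ge\tfrac15\min(1,r^2).
\]
The last step follows by separating the cases $\|H\|_F\ge1$ and $\|H\|_F<1$. This proves \eqref{eq:curv}.

Next, $|\ip fh|=e^{-|b|^2/2}|\E S(\xi)e^{i\Phi(\xi)}|$ for a polynomial $S$ of degree at most $6$. As $a+a'=2a-b=2a'+b$, (G1) and (G2) give $\|S\|_2\le C(1+|b|)^6\|f\|\|h\|$. Take independent standard vectors $U,V$ and put $\xi=(\sqrt3U+V)/2$, $\xi'=(\sqrt3U-V)/2$. Then $\Phi(\xi)-\Phi(\xi')=V\cdot(p+\sqrt3HU)$, and (G3) gives
\[
\sum_{l\le6}\|\Pi_le^{i\Phi}\|_2^2\le64\,\E e^{-|p+\sqrt3HU|^2/2}\le64\det(I+3H^2)^{-1/2}.
\]
The Cauchy--Schwarz inequality now yields \eqref{eq:coh}.
\end{proof}

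We also need a Taylor expansion along $x(\rho)=x'+\rho(x-x')$. With $\xi=t-2a(\rho)$, differentiation gives $\partial_\rho\log\psi_{x(\rho)}=W_\rho+i\theta_\rho$ and $\partial_\rho^2\log\psi_{x(\rho)}=-2|b|^2$, where
\begin{align*}
W_\rho&=\xi\cdot b+i\,\xi\cdot(b+4Ha(\rho))+i(\xi^\top H\xi-\tr H),\\
\theta_\rho&=2a(\rho)\cdot b+4a(\rho)^\top Ha(\rho)+\tr H.
\end{align*}
Under $|\psi_{x(\rho)}|^2\dd\Lambda$, the vector $\xi$ is standard, so $W_\rho$ is centred and
\begin{equation}\label{eq:W}
\|W_\rho\psi_{x(\rho)}\|^2=|b|^2+|b+4Ha(\rho)|^2+2\|H\|_F^2.
\end{equation}
For any real $\theta$, put $Q_\rho=W_\rho+i(\theta_\rho-\theta)$. Taylor's formula for $\rho\mapsto e^{-i\rho\theta}\psi_{x(\rho)}$ reads
\begin{equation}\label{eq:taylor}
e^{-i\theta}\psi_x=(1+Q_0)\psi_{x'}+\int_0^1(1-\rho)e^{-i\rho\theta}\big(Q_\rho^2-2|b|^2\big)\psi_{x(\rho)}\dd\rho.
\end{equation}
We have $b+4Ha(\rho)=p+(4\rho-2)Hb$ and $\theta_\rho-\theta_0=2\rho\,b\cdot(b+4Ha(\rho/2))$. Hence
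\begin{equation}\label{eq:Qnear}
\|Q_\rho\psi_{x(\rho)}\|\le Cr\qquad\text{if }\theta=\theta_0\text{ and }r\le1.
\end{equation}
On $\X$ we have $|a(\rho)|^2\le\tau$, and always $|\tr H|\le\sqrt d\|H\|_F$. Hence, for $\tau\ge1$,
\begin{equation}\label{eq:Qglobal}
\|Q_\rho\psi_{x(\rho)}\|\le C(\tau+d)|x-x'|\qquad\text{if }\theta=0\text{ and }x,x'\in\X.
\end{equation}

\subsection{Existence of dual certificates}

We treat two cases together: $\Lambda'=\Lambda$ on the domain $\mathbb X$, and $\Lambda'$ admissible on the domain $\X$. Both domains are convex. Put $T_j:=E^2_{x_j}$ and $\mathcal T:=\sum_jT_j$, and let
\[
\mathcal G:=\{Q^2\psi_x:\ x\text{ in the domain},\ \deg Q\le2,\ \|Q\psi_x\|\le1\}.
\]
Note that $\psi_x\in\mathcal G$. We choose a small universal $\beta\in(0,1/2)$ at the end of the next proof, and set $c_0=\beta/2$.

\begin{proposition}\label{prop:cert}
Under Assumption~\ref{hyp}, all $z_j\in T_j$ satisfy
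\begin{equation}\label{eq:riesz}
\tfrac12\sum_j\|z_j\|^2\le\Big(\Big\|\sum_jz_j\Big\|'\Big)^2\le\tfrac32\sum_j\|z_j\|^2.
\end{equation}
Moreover, there is $q\in\mathcal T$ with $\|q\|'\le3\sqrt s$ and the following property. Let $e\in L^2(\Lambda')$ be orthogonal to $\mathcal T$ with $\sup_{f\in\mathcal G}|\ip fe'|\le\beta$, for instance $e=0$. Then $\eta(x)=\Real\ip{\psi_x}{q+e}'$ satisfies
\begin{equation}\label{eq:cert}
\eta(x_j)=\sign w_j,\qquad|\eta(x)|\le1-\dist(x)^2/20\quad\text{on the domain}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Small interactions.} For $L\ge8$, consider the norm
\[
\mathsf N(b,H)=\max\Big\{\frac{|b|}{\sqrt{L\log(es)}},\frac{\|H\|_F}{Ls^2}\Big\}.
\]
If $\mathsf N(x-x')\ge1$, the factor in \eqref{eq:coh} is at most $CL^{-1/2}/s$. Fix $L$ so that this is at most $\beta/(2s)$, and let $C_0=4L$. Assumption~\ref{hyp} then gives $\mathsf N(x_j-x_l)\ge2$ for $j\ne l$.

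In the admissible case, we claim that $s\le e^{\tau+d}$. Indeed, two points of $\X$ have $|b|^2\le4\tau$ and $\|H\|_F\le\tau\sqrt d$. For $s\ge2$, Assumption~\ref{hyp} thus forces $\log s\le\tau$ or $s^2\le\tau\sqrt d$. So in both cases, replacing $\Lambda$ by $\Lambda'$ changes $\ip fh$ by at most $\frac\beta{2s}\|f\|\|h\|$ for $f\in E_x^6$ and $h\in E_{x'}^6$.

It follows that $|\ip{z_j}{z_l}'-\delta_{jl}\|z_j\|^2|\le\frac\beta s\|z_j\|\|z_l\|$. Summing over $j,l$ proves \eqref{eq:riesz}.

Call $x$ \emph{attached to $j$} if $\mathsf N(x-x_l)\ge1$ for all $l\ne j$. Every $x$ is attached to the index of an $\mathsf N$-nearest atom. For $\mathbf q=(q_l)\in\prod_lT_l$, define
\[
R_j(f;\mathbf q)=\ip{f}{\textstyle\sum_lq_l}'-\ip f{q_j}.
\]
If $x$ is attached to $j$ and $f\in E_x^4$, the two bounds above give
\begin{equation}\label{eq:R}
|R_j(f;\mathbf q)|\le\beta\|f\|\max_l\|q_l\|.
\end{equation}

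\emph{Interpolation.} Let $\epsilon_j=\sign w_j$. Let $\mathcal R_j\mathbf q\in T_j$ represent the linear form $R_j(\cdot\,;\mathbf q)$ on $T_j$. By \eqref{eq:R}, the map $\mathbf q\mapsto(\epsilon_j\psi_{x_j}-\mathcal R_j\mathbf q)_j$ is a $\beta$-contraction for the norm $\max_l\|q_l\|$. Its fixed point satisfies $\|q_j\|\le2$ and $\|q_j-\epsilon_j\psi_{x_j}\|\le2\beta$. Put $q=\sum_jq_j$, so that $\|q\|'\le3\sqrt s$ by \eqref{eq:riesz}. The linear form
\[
D_j(f):=\ip f{q+e}'-\epsilon_j\ip f{\psi_{x_j}}=\ip f{q_j-\epsilon_j\psi_{x_j}}+R_j(f;\mathbf q)+\ip fe'
\]
vanishes on $T_j$. In particular $\eta(x_j)=\epsilon_j$. If $x$ is attached to $j$ and $\deg Q\le2$, then \eqref{eq:R} and (G1) give
\begin{equation}\label{eq:D}
|D_j(Q^2\psi_x)|\le C\beta\|Q\psi_x\|^2.
\end{equation}

\emph{Global bound.} Let $x$ be attached to $j$, and compute $r$ for the pair $(x,x_j)$. If $r\ge1$, then \eqref{eq:D} with $Q=1$ gives $|D_j(\psi_x)|\le C\beta$. If $r<1$, every point of the segment $[x_j,x]$ is within $\mathsf N$-distance $1$ of $x_j$, hence attached to $j$. Apply $D_j$ to \eqref{eq:taylor} with $x'=x_j$ and $\theta=\theta_0$. The first term lies in $T_j$ and contributes zero. By \eqref{eq:Qnear} and \eqref{eq:D}, $|D_j(\psi_x)|\le C\beta r^2$. In both cases, \eqref{eq:curv} yields
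\[
|\eta(x)|\le|\ip{\psi_x}{\psi_{x_j}}|+|D_j(\psi_x)|\le1-\big(\tfrac1{11}-C\beta\big)\min(1,r^2).
\]
Here $C$ does not depend on $\beta$. Choose $\beta$ with $C\beta\le1/25$, and note that $\min(1,r)\ge\dist(x)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

Let $P_\mu=P_{\mu^0}$ and $\int g\dd|\mu|<\infty$. For fixed $t$, consider
\[
z\mapsto\int\exp\big(iz\,t\cdot a-\tfrac12z^2\,t^\top\Sigma t\big)\dd(\mu-\mu^0).
\]
On the sector $|\arg z|\le\pi/4$, the integrand is bounded by $e^{|z||t||a|}$, which is $|\mu|$-integrable. The function is thus continuous on the sector and holomorphic inside. It vanishes for $z>0$, because the characteristic functions agree. So it vanishes at $z=1-i$, which means $\int\phi_x(t)\dd(\mu-\mu^0)=0$.

Take $\eta$ from Proposition~\ref{prop:cert} with $\Lambda'=\Lambda$ and $e=0$. Since $\int\|\phi_x\|\dd|\mu|<\infty$, Fubini's theorem gives
\[
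\int\eta g\dd\mu=\int\eta g\dd\mu^0=\int g\dd|\mu^0|.
\]
By \eqref{eq:cert},
\[
\int g\dd|\mu|\ge\int g\dd|\mu^0|+\frac1{20}\int\dist^2g\dd|\mu|.
\]
Hence $\mu^0$ is a minimiser, and every minimiser is supported on $\{x_1,\dots,x_s\}$. The functions $\psi_{x_j}$ are linearly independent by \eqref{eq:riesz}, so every minimiser equals $\mu^0$.\qed

\subsection{Proof of Theorem~\ref{thm:stable}}

Let $\Psi_x:=F\delta_x/g(x)$ be a $C^2$ feature map. We first show that \eqref{eq:bounds} follows from three conditions.
\begin{itemize}
\item[(C1)] There is $q\in\mathcal F$ with $\|q\|\le C\sqrt s$ such that $\eta(x)=\Real\ip{\Psi_x}q$ satisfies $\eta(x_j)=\sign w_j$ and $|\eta|\le1-c\,\dist^2$.
\item[(C2)] For all real $\alpha_j$ and directions $\delta_j$, $\big\|\sum_j(\alpha_j\Psi_{x_j}+\mathrm D\Psi_{x_j}[\delta_j])\big\|^2\ge c\sum_j(\alpha_j^2+|\delta_j|^2)$.
\item[(C3)] On $\X$, $\|\Psi_x\|\le C$ and $\|\mathrm D^2\Psi_x[\delta,\delta]\|\le C(\tau+d)^2|\delta|^2$.
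\end{itemize}

\paragraph{From the conditions to the bounds.} Put $\varrho=\|y-F\mu\|$ and
\[
B=\int g\dd|\mu|-\int\eta g\dd\mu\ge c\int\dist^2g\dd|\mu|.
\]
We have $\int g\dd|\mu|-\int g\dd|\mu^0|=B+\Real\ip{F(\mu-\mu^0)}q$ and $\|F(\mu-\mu^0)\|\le\varrho+\gamma$. So $J(\mu)\le J(\mu^0)$ implies
\[
\kappa B+\tfrac12(\varrho-\kappa\|q\|)^2\le\tfrac12(\gamma+\kappa\|q\|)^2.
\]
Therefore
\begin{equation}\label{eq:breg}
\int\dist^2g\dd|\mu|\le C\mathcal E,\qquad\|F(\mu-\mu^0)\|\le2\gamma+2\kappa\|q\|\le C\mathcal E.
\end{equation}
As $g\ge1$, this gives the first bound in \eqref{eq:bounds}.

Let $\nu=g(\mu-\mu^0)$, $\alpha_j=\nu(N_j)$ and $\delta_j=\int_{N_j}(x-x_j)\dd\nu$. Let $h$ be bounded by $M$ on $\X$, with second derivatives bounded by $M$ on each $N_j$. We have $\dist=|x-x_j|$ on $N_j$ and $\dist=1$ outside the near regions. Taylor's formula and \eqref{eq:breg} give
\begin{equation}\label{eq:jet}
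\Big\|\int h\dd\nu-\sum_j\big(\alpha_jh(x_j)+\mathrm Dh(x_j)[\delta_j]\big)\Big\|\le CM\mathcal E.
\end{equation}
Take $h=\Psi$ and use (C2), (C3) and \eqref{eq:breg}. This yields $\big(\sum_j\alpha_j^2+|\delta_j|^2\big)^{1/2}\le C(\tau+d)^2\mathcal E$. Now take $h=f/g$. The function $1/g=e^{-|a|^2}$ and its first two derivatives are bounded by a universal constant. Thus \eqref{eq:jet} and the Cauchy--Schwarz inequality give the second bound in \eqref{eq:bounds}.

\paragraph{Full program.} Here $\Psi_x=\psi_x$ in $L^2(\Lambda')$, and Proposition~\ref{prop:cert} gives (C1). For $\delta=(b,H)$,
\[
\alpha\psi_{x_j}+\mathrm D\psi_{x_j}[\delta]=(\alpha+i\theta_0+W_0)\psi_{x_j}\in T_j.
\]
Since $W_0$ is centred, \eqref{eq:W} shows that its squared norm is at least $\alpha^2+|\delta|^2$. So \eqref{eq:riesz} gives (C2). Finally, $\mathrm D^2\psi_x[\delta,\delta]=(Q^2-2|b|^2)\psi_x$ with $Q$ bounded as in \eqref{eq:Qglobal}. Hence (C3) follows from $\sup_{f\in\mathcal G}\|f\|'\le C$, which holds by (G1) and admissibility.

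\paragraph{Sketched program.} Here $\Psi_x=A\psi_x$. We first bound the covering numbers of $\mathcal G$. Write its elements as $Q(t-2a)^2\psi_x(t)$, with $x\in\X$ and $Q$ in the unit ball of quadratic polynomials in $L^2(\mathcal N(0,I))$. This is a convex parameter set of dimension at most $Cd^2$ and diameter at most $C\tau\sqrt d$. The derivatives in $(x,Q)$ lie in $E_x^6$. They have norm at most $C(\tau+d)$ by (G1), (G2) and \eqref{eq:Qglobal}, and admissibility transfers this bound to $\|\cdot\|'$. So $\mathcal G$ has an $\varepsilon$-net of size at most $(C(\tau+d)/\varepsilon)^{Cd^2}$ for $\varepsilon\le1$.

Dudley's inequality now bounds the Gaussian width of $\mathcal G$ by $\mathsf w:=Cd\sqrt{\log(\tau+d)}$. The same holds for any orthogonal projection of $\mathcal G$. We use three standard estimates \citep[Chapters 4, 5 and 8]{Ve18}, each valid with probability at least $1-\alpha/3$.
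\begin{enumerate}
\item The restriction $A_{\mathcal T}$ of $A$ to $\mathcal T$ has singular values at least $1/2$ if $m\ge C(\dim\mathcal T+\log(1/\alpha))$.
\item By Chevet's inequality and Gaussian concentration, $\sup_{f\in\mathcal G}\|Af\|\le C$ if $m\ge\mathsf w^2+\log(1/\alpha)$.
\item A standard complex Gaussian vector $\Xi$ of $\mathcal T^\perp$ satisfies $\sup_{f\in\mathcal G}|\ip f\Xi'|\le C(\mathsf w+\sqrt{\log(1/\alpha)})$.
\end{enumerate}
Since $\dim\mathcal T\le s\binom{d+2}2$, the first two estimates apply under \eqref{eq:m}. They transfer (C2) and (C3) from the full program.

For (C1), take $q$ from Proposition~\ref{prop:cert} and put $\tilde q=A_{\mathcal T}(A_{\mathcal T}^*A_{\mathcal T})^{-1}q$. Then $\|\tilde q\|\le6\sqrt s$ and $A^*\tilde q=q+e$, where $e=A_{\mathcal T^\perp}^*\tilde q\in\mathcal T^\perp$. The matrices $A_{\mathcal T}$ and $A_{\mathcal T^\perp}$ are independent. Conditionally on $A_{\mathcal T}$, the vector $e$ thus has the law of $\|\tilde q\|m^{-1/2}\Xi$. The third estimate and \eqref{eq:m} give $\sup_{\mathcal G}|\ip fe'|\le\beta$. Hence $\Real\ip{A\psi_x}{\tilde q}=\Real\ip{\psi_x}{q+e}'$ satisfies \eqref{eq:cert}.\qed

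\subsection{Proof of Theorem~\ref{thm:switch}}

We verify (C1)--(C3), with constants that may now depend on the problem. The moment condition makes $\Psi$ a $C^2$ map, which gives (C3).

Let $\mathcal V\subset C^2(\X)$ be the space of functions $\Real\ip{\Psi_\cdot}q$ with $q\in L^2(\Lambda_{\rm mod})$. Let $\ell$ be a continuous linear form on $C^2(\X)$ that vanishes on $\mathcal V$. The function
\[
\zeta\mapsto\ell\big(e^{\zeta\cdot a+\zeta^\top\Sigma\zeta/2}/g\big)
\]
is entire on $\mathbb C^d$. It vanishes on a subset of $i\R^d$ of positive measure, hence identically. In particular, $\ell$ annihilates $x\mapsto\psi_x(t)$ for every $t$. This has two consequences.

First, take $\ell(h)=\sum_j(\alpha_jh(x_j)+\mathrm Dh(x_j)[\delta_j])$. If it vanishes on $\mathcal V$, then (C2) for the full program shows that all $\alpha_j$ and $\delta_j$ are zero. By finite dimensionality, (C2) holds for $\Psi$. By duality, elements of $\mathcal V$ take arbitrary prescribed values and gradients at the atoms.

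Second, by the Hahn--Banach theorem, the certificate $\eta$ of the full program lies in the $C^2$ closure of $\mathcal V$. Approximate it in $\mathcal V$, and correct the values and gradients at the atoms through a fixed right inverse. This gives $\eta'\in\mathcal V$, arbitrarily close to $\eta$ in $C^2$, with the same values and gradients at the atoms. For a close enough approximation, $|\eta'-\eta|\le\dist^2/40$. So $\eta'$ satisfies (C1).\qed

\subsection{Proofs of Lemma~\ref{lem:adm} and Proposition~\ref{prop:stat}}

In rescaled units, the truncation radius is $T'=C_1\sqrt{\tau+d}$. Let $f\in E_x^6$ with $x\in\X$. H\"older's inequality, (G1) and Gaussian concentration give, for $C_1\ge3$,
\[
\|f1_{|t|>T'}\|\le27\|f\|\,\mathbb P(|2a+\xi|>T')^{1/4}\le27\|f\|\,e^{-(C_1-3)^2(\tau+d)/8}.
\]
Choose $C_1$ so that the last factor is at most $\frac1{54}c_0e^{-\tau-d}$. Truncation then uses at most half of the allowed error. The normalised integrands $f\bar h$ form an equicontinuous family on the ball, so a fine discretisation uses less than the other half. This proves Lemma~\ref{lem:adm}.

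Return to the original units. For $|t|\le T$, we have $\E|e^{(1+i)t\cdot Z}|^2=\E e^{2t\cdot Z}\le e^{2T+2T^2}$. Hence $\E\gamma^2\le e^{2T+2T^2}/n$. The same holds after sketching, since $\E\|Af\|^2=\|f\|^2$. With $\kappa=n^{-1/2}$ and $s\le e^{\tau+d}$, Markov's inequality gives
\[
\mathcal E\le\frac{e^{C\tau(\tau+d)}}{\alpha\sqrt n}
\]
with probability at least $1-\alpha$. Apply Theorem~\ref{thm:stable} to $f=1_{N_j}$ and to $f=1_{N_j}\ip\delta{x-x_j}$ for unit vectors $\delta$.\qed

\section{Proofs of the lower bounds}

We work in the original units and write $x=(a,v)$. Put $\mathcal L=\frac12\partial_a^2-\partial_v$, $x_c=(0,\frac12)$, and
\[
\Cy_\ell(x)=x+[-\ell,\ell]\times[-\ell^2,\ell^2],\qquad\Cy_\ell=\Cy_\ell(0).
\]
The relation $P_\mu=P_{\mu'}$ says that $\mu-\mu'$ annihilates all the functions $e^{i\xi a-\xi^2v/2}$. This condition and the equation $\mathcal Lu=0$ are invariant under translations, under $a\mapsto-a$, and under $(a,v)\mapsto(\ell a,\ell^2v)$.

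\subsection{Proof of Theorem~\ref{thm:signed}}

\begin{lemma}\label{lem:rigid}
There is a universal $c_1\in(0,1/2)$ with the following property. Let $\lambda\ge1$, and let $u$ be a smooth real solution of $\mathcal Lu=0$ on $\Cy_2$. If $|u|\le e^{3+\lambda a}$ and $u(0)\ge1/2$, then $u(-c_1,c_1/\lambda)>0$.
\end{lemma}

\begin{proof}
Put $U(a,t)=e^{-\lambda(a-t)}u(a-t,t/\lambda)$ on $[-1,1]^2$. Then $|U|\le e^3$ and
\[
U_t=\mathcal AU,\qquad\mathcal A=\frac{\partial_a^2+\lambda^2}{2\lambda}.
\]
It suffices to prove that $|U_t|\le C$ on $[-\frac12,\frac12]^2$, uniformly in $\lambda$.

Let $V$ solve this equation on a square $S$, and let $\chi$ be a fixed smooth cutoff supported inside $S$. Multiplying the equation by $\chi^2V$ and integrating by parts gives
\[
\int\chi^2V_a^2=\lambda^2\int\chi^2V^2-2\int\chi\chi_aVV_a+2\lambda\int\chi\chi_tV^2.
\]
Hence $\|\chi V_a\|_2\le C\lambda\|V\|_{L^2(S)}$. Applying this with a larger cutoff, we see that
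\[
(\partial_t-\mathcal A)(\chi V)=\chi_tV-\lambda^{-1}\chi_aV_a-(2\lambda)^{-1}\chi_{aa}V
\]
has norm at most $C\|V\|_{L^2(S)}$. The operator $\partial_t$ has imaginary symbol, and $\mathcal A$ has real symbol $\sigma(\xi)=(\lambda^2-\xi^2)/(2\lambda)$. By Plancherel's identity,
\begin{equation}\label{eq:cacc}
\|\partial_t(\chi V)\|_2+\|\mathcal A(\chi V)\|_2\le C\|V\|_{L^2(S)}.
\end{equation}

Applying \eqref{eq:cacc} to $U$ and then to $U_t$ bounds $U_t$ and $U_{tt}$ in $L^2([-\frac34,\frac34]^2)$. Let $f=\chi U_t$, where $\chi=1$ on $[-\frac12,\frac12]^2$ and $\chi$ is supported inside $[-\frac34,\frac34]^2$. Since $f_t=\chi_tU_t+\chi U_{tt}$, \eqref{eq:cacc} bounds $f$, $f_t$, $\mathcal Af$ and $\mathcal Af_t$ in $L^2$. Therefore
\[
\|f\|_\infty\le C\|\hat f\|_1\le C\Big(\int\frac{\dd\omega}{1+\omega^2}\int\frac{\dd\xi}{1+\sigma(\xi)^2}\Big)^{1/2}\le C,
\]
because $|\sigma(\xi)|\ge\frac12\big||\xi|-\lambda\big|$.
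\end{proof}

Let $B=16(1+\log(\max g/\min g))$, and let $x^*$ maximise $\log g(x)-B|x-x_c|^2$ on $\X$. Then $|x^*-x_c|\le1/4$. With $\ell=1/(4\sqrt B)$, the cylinder $\Cy_{2\ell}(x^*)$ lies in $\X$. On it,
\[
\log\frac{g(x)}{g(x^*)}\le B\big(2a^*(a-a^*)+(a-a^*)^2+|v-v^*|\big)\le2Ba^*(a-a^*)+\tfrac12.
\]
Map this cylinder onto $\Cy_2$, reflecting if $a^*<0$. In the new coordinates,
\[
g\le g(x^*)e^{3+\lambda a},\qquad\lambda=\max\{1,2B|a^*|\ell\}.
\]
Let $x'$ be the point with new coordinates $(-c_1,c_1/\lambda)$. Its mean differs from that of $x^*$ by $c_1\ell$. Put $\mu^0=\delta_{x^*}-\delta_{x'}$.

Let $\mathcal U$ be the real span of the real and imaginary parts of the functions $e^{i\xi a-\xi^2v/2}$. By the Hahn--Banach and Riesz theorems, the value of \eqref{eq:P} is
\[
\sup\{u(x^*)-u(x'):\ u\in\mathcal U,\ |u|\le g\text{ on }\X\}.
\]
If $\mu^0$ were optimal, this supremum would be $g(x^*)+g(x')$. Some feasible $u$ would then have $u(x^*)\ge g(x^*)/2$ and $u(x')<0$. This contradicts Lemma~\ref{lem:rigid} applied to $u/g(x^*)$.\qed

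\subsection{Proof of Theorem~\ref{thm:positive}}

Let $x$ be an interior point of a cylinder contained in $\X$. Run $X_t=(a+B_t,v-t)$, with $B$ a Brownian motion, until its exit time $\varsigma$, and let $\omega_x$ be the exit law. Optional stopping gives $P_{\omega_x}=P_{\delta_x}$. For smooth $h$, Dynkin's formula reads
\begin{equation}\label{eq:dynkin}
\int h\dd\omega_x-h(x)=\E\int_0^\varsigma\mathcal Lh(X_t)\dd t.
\end{equation}
By translation invariance, the hypothesis on $g$ passes to every average $g^*(x)=\int g(x+z)\chi(z)\dd z$ with $\chi\ge0$, on the set where this average is defined.

\paragraph{Step 1: positivity.} Compare $\delta_x$ with $\omega_x$ for small cylinders. By \eqref{eq:dynkin}, $\mathcal Lg^*\ge0$ for every mollification $g^*$. So the distribution $G=\mathcal Lg$ is a nonnegative measure in the interior of $\X$. Testing against a fixed cutoff gives $G(\Cy_{1/2}(x_c))\le C\max g$.

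\paragraph{Step 2: a reverse doubling inequality.} We claim that if $\ell\ge\Delta$ and $\Cy_{10\ell}(x)\subset\Cy_{1/2}(x_c)$, then
\begin{equation}\label{eq:doubling}
G(\Cy_\ell(x))\le C(\Delta/\ell)^2\,G(\Cy_{10\ell}(x)).
\end{equation}
Change coordinates so that $x=0$ and $\ell=1$. The separation becomes $\varepsilon=\Delta/\ell\le1$. Put $M=G(\Cy_{10})$, and average $g$ with a fixed smooth $\chi$ such that $1_{\Cy_1}\le\chi\le1_{\Cy_2}$. Then $G^*=\mathcal Lg^*$ satisfies $G^*(0)\ge G(\Cy_1)$. On $\Cy_8$, its derivatives of any fixed order are at most $CM$.

Use exit laws from $\Cy_7$, and put $w(z)=\int g^*\dd\omega_z-g^*(z)$. Then $0\le w\le CM$ by \eqref{eq:dynkin}, and $\mathcal Lw=-G^*$. Interior estimates for the heat equation give $\|w\|_{C^4(\Cy_1)}\le CM$. Define
\[
\mathcal Dh=\tfrac12h(\varepsilon,0)+\tfrac12h(-\varepsilon,0)-h(0,\varepsilon^2)=\varepsilon^2\mathcal Lh(0)+O\big(\varepsilon^4\|h\|_{C^4(\Cy_1)}\big).
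\]

Let $z_1=(2,4)$. Harnack's inequality and interior estimates \citep[Sections 2.3.3 and 7.1.4]{Ev10} give $\|u\|_{C^4(\Cy_1)}\le Cu(z_1)$ for every nonnegative solution of $\mathcal Lu=0$ inside $\Cy_7$. Apply this to $u(z)=\omega_z(E)$ for Borel sets $E$. We find that the signed measure $\sigma=\mathcal D\omega_\cdot$ satisfies $|\sigma|\le\vartheta\,\omega_{z_1}$ with $\vartheta=C\varepsilon^4$. Hence
\[
\mu^0=\tfrac12\delta_{(\varepsilon,0)}+\tfrac12\delta_{(-\varepsilon,0)}+\vartheta\,\delta_{z_1},\qquad
\mu=\delta_{(0,\varepsilon^2)}+\sigma+\vartheta\,\omega_{z_1}
\]
are nonnegative measures with the same mass and the same mixture law. The three means of $\mu^0$ are at least $\varepsilon$ apart. After normalising the mass, the hypothesis gives
\[
0\le\int g^*\dd(\mu-\mu^0)=\mathcal Dw+\vartheta\,w(z_1)\le-\varepsilon^2G^*(0)+C\varepsilon^4M.
\]
This proves \eqref{eq:doubling}.

\paragraph{Step 3: iteration.} Take $\ell=K\Delta$, with $K$ universal and so large that the factor in \eqref{eq:doubling} is at most $1/2000$. We may assume that $\ell\le1/100$, since otherwise \eqref{eq:small} below follows from Step 1. The cylinder $\Cy_{10\ell}(x)$ is covered by $1000$ cylinders $\Cy_\ell(x')$ centred in it. One of them has $G(\Cy_\ell(x'))\ge2G(\Cy_\ell(x))$.

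Starting from any $x\in\Cy_{1/4}(x_c)$, we can repeat this step $N=\lfloor1/(100\ell)\rfloor$ times without leaving $\Cy_{1/2}(x_c)$. Hence $G(\Cy_\ell(x))\le C2^{-N}\max g$. Covering $\Cy_{1/4}(x_c)$ by $C\ell^{-3}$ such cylinders gives
\begin{equation}\label{eq:small}
G(\Cy_{1/4}(x_c))\le Ce^{-c/\Delta}\max g.
\end{equation}

\paragraph{Step 4: conclusion.} Let $\omega^x$ be the exit law from $\Cy_{1/8}(x)$ started at $x$. Its support is at distance at least $1/64$ from $x$. Average $g$ with a fixed smooth probability density supported in $\Cy_{1/8}$. By \eqref{eq:dynkin} and \eqref{eq:small},
\[
\int g^*\dd\omega^{x_c}-g^*(x_c)\le Ce^{-c/\Delta}\max g.
\]
The left side is an average of $\int g\dd\omega^x-g(x)$ over $x\in\Cy_{1/8}(x_c)$. So \eqref{eq:flat} holds for some such $x$, with $\omega=\omega^x$.

For (i), suppose the hypothesis holds for every $\Delta$. The continuous function $x\mapsto\int g\dd\omega^x-g(x)$ then has a nonpositive minimum on $\Cy_{1/8}(x_c)$. At a minimum point, $\delta_x$ is not the unique minimiser.

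For (ii), suppose first that $\kappa\max g\ge1/2$. Let $x$ maximise $g$, and take $y=F\delta_x$. Then $J(0)\le1/2\le J(\delta_x)$, so $\mu=0$ is a near-minimiser.

Suppose now that $\kappa\max g<1/2$. Take $x$ and $\omega$ from \eqref{eq:flat}, and let $\gamma_0^2$ be the factor $Ce^{-c/\Delta}$ appearing there. If $\|F\delta_x\|\le\gamma_0$, take $y=0$ and $\mu=0$. Otherwise take $\mu=(1-\gamma_0/\|F\delta_x\|)\,\omega$ and $y=F\mu$. Since $F\omega=F\delta_x$, the noise level is $\gamma_0$, and
\[
J(\mu)\le\kappa\int g\dd\omega\le\kappa g(x)+\tfrac12\gamma_0^2=J(\delta_x).
\]
In every case, $\mu$ has no mass at distance less than $1/64$ from $x$.\qed

\end{document}
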